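\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbR}{\mathbb R}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\Sz}{\mathbf{Sz}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ze}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ovl}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Inverse scattering for CMV matrices]
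{Inverse scattering for CMV matrices: sharp uniqueness criteria
and the Ibragimov--Solev class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golinskii, Kheifets, Peherstorfer and Yuditskii proved that uniqueness in
the inverse scattering problem for CMV matrices is equivalent to Arov
regularity. We give sharp forms of this theorem in terms of the Verblunsky
coefficients. Divergence of an explicit series implies uniqueness, and a
second series bounds the defect, an integer which measures non-uniqueness.
For $|\al_n|\le A/(n+1)$ the largest defect is $\lceil4A^2\rceil-1$. In a
class containing all sequences $\al_n=O(1/n)$, uniqueness holds exactly when
no boundary condition produces an eigenvalue. This criterion fails for every
slower rate of decay. We also describe the CMV matrices of the
Ibragimov--Solev class, by extending the Strong Szeg\H o equivalence to
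measures with Fisher--Hartwig singularities and point masses.
\end{abstract}

\maketitle

\section{Introduction}

A sequence of Verblunsky coefficients $\{\al_n\}_{n\ge0}$ in the unit disk
$\bbD$ and a point $\al_{-1}$ of the unit circle $\bbT$ determine the unitary
CMV matrix
\[
\fA=\big((-\al_{-1})\oplus A_1\oplus A_3\oplus\cdots\big)
\big(A_0\oplus A_2\oplus\cdots\big),\qquad
A_k=\begin{bmatrix}\ovl\al_k&\rho_k\\ \rho_k&-\al_k\end{bmatrix},
\]
where $\rho_k=(1-|\al_k|^2)^{1/2}$. For the matrix $\fA$ under study we take
$\al_{-1}=-1$. We write $\fA_\tau$, $\tau\in\bbT$, for the matrix with the
same $\al_n$, $n\ge0$, and with $\al_{-1}=-\ovl\tau$.

\subsection{Spectral data}
Let $\sigma=w\,dm+\sigma_s$ be the spectral measure of $\fA$ and the first
basis vector. Here $m$ is the normalized Lebesgue measure and $\sigma_s$ is
singular. Define $R$ and $\phi$ by
\[
R(z)=\int_\bbT\frac{t+z}{t-z}\,\sigma(dt)=\frac{1+\phi(z)}{1-\phi(z)}.
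\]
The spectral measure $\sigma_\tau$ of $\fA_\tau$ is obtained by replacing
$\phi$ with $\tau\phi$, or equivalently $\al_n$ with $\tau\al_n$. So our
choice of $\al_{-1}$ is only a normalization.

The Szeg\H o class $\Sz$ is defined by $\sum|\al_n|^2<\infty$. In this class
there are outer functions $D$ and $\psi$, positive at the origin, with
$|D|^2=w$ and $|\psi|^2=1-|\phi|^2$ on $\bbT$. If $w_\tau$ is the density of
$\sigma_\tau$, then
\begin{equation}\label{wpsi}
w_\tau=\frac{|\psi|^2}{|1-\tau\phi|^2},\qquad
|\psi|^2\le|1+R|^2|\psi|^2=4w .
\end{equation}

\subsection{Inverse scattering}
The scattering function of a matrix in $\Sz$ is
$s=-\ovl\al_{-1}D/\ovl D$. Let $H^2_-=L^2\ominus H^2$. We call
\[
d=\varkappa+\dim L^2(\sigma_s),\qquad
\varkappa=\dim\{g\in H^2:\ \ovl sg\in H^2_-\},
\]
the \emph{defect} of $\fA$. By the uniqueness theorem of Golinskii, Kheifets,
Peherstorfer and Yuditskii \cite[Theorem 3.1 and Proposition 2.10]{GKPY}, the
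following are equivalent:
\begin{itemize}
\item $\sigma_s=0$, and no other absolutely continuous matrix in $\Sz$ has
the scattering function $s$;
\item $\phi$ is regular in the sense of Arov;
\item $d=0$.
\end{itemize}
Such a matrix is called \emph{regular}. The condition $\varkappa=0$ is also
known as rigidity of $D^2$; see \cite{Sar,KB}.

\subsection{Objectives and results}
Our aim is to read regularity, and more generally the defect, from the
coefficients. The explicit sufficient condition given in \cite{GKPY} is
$\sum n|\al_n|^2<\infty$. Baxter's condition $\sum|\al_n|<\infty$ is another
one. See \cite{KB} for the coefficients of regular matrices, and \cite{DFK}
for the Helson--Szeg\H o subclass. Put
\begin{gather*}
S_n=\sum_{k<n}|\al_k|,\qquad T_n=\sum_{k\ge n}\log\rho_k^{-2},\qquad
E_n=\sum_{k<n}(k+1)\log\rho_k^{-2},\\
\Omega_n=E_n+nT_n=T_0+\dots+T_{n-1}.
\end{gather*}
Thus $D(0)^{2n}e^{\Omega_n}$ is the $n\times n$ Toeplitz determinant of
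$\sigma$. Consider the series
\begin{gather}
\sum_{n\ge1}\exp(-2S_n-nT_n),\label{ser1}\\
\sum_{n\ge1}n^{-1/2}\exp(-2\Omega_n/N),\qquad N=1,2,\dots\label{ser2}
\end{gather}
Theorem \ref{main} says that \emph{$\fA$ is regular if \eqref{ser1} diverges,
and $d<N$ if \eqref{ser2} diverges}. The first test determines, under a mild
condition on tails, exactly which bounds $|\al_n|\le a_n$ force uniqueness
(Corollary \ref{major}). The second gives the exact maximum
$\lceil4A^2\rceil-1$ of the defect for $|\al_n|\le A/(n+1)$
(Theorem \ref{coul}).

For a necessary and sufficient condition it is natural to look at the spectra
of all $\fA_\tau$. They are absolutely continuous if $\fA$ is regular. The
converse, conjectured by Sarason \cite{Sar}, is false \cite{In,Kh}. We prove
that if
\begin{equation}\label{log}
\liminf_{n\to\infty}\Omega_n/\log n<\infty,
\end{equation}
in particular if $\al_n=O(1/n)$, then \emph{$\fA$ is regular if and only if
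no $\fA_\tau$ has an eigenvalue}. Neither $\log n$ nor $1/n$ can be
multiplied here by a sequence tending to infinity (Theorem \ref{counter}). We
do not obtain a necessary and sufficient condition in the whole class $\Sz$.

The model case of non-uniqueness is the Ibragimov--Solev class. A description
of its CMV matrices was left open in \cite[Remark 7.12]{GKPY}. We give one in
Corollary \ref{IS}. It follows from Theorem \ref{FH}, which extends the
Strong Szeg\H o equivalence \cite[Theorem 7.9]{GKPY} to all positive
Fisher--Hartwig weights, with or without point masses.

\section{Schur algorithm and geometric means}

Let $\fA\in\Sz$. We recall some facts from \cite[Chapters 1, 2, 9]{Si}. Let
$\Phi_n$ and $p_n$ be the monic and the orthonormal polynomials of $\sigma$,
and $\Phi_n^*$, $p_n^*$ the reversed polynomials. Put
\[
B_n=\frac{z\Phi_n}{\Phi_n^*},\qquad \La_n=-\log\Phi_n^*,\qquad
\La=\log\frac D{D(0)},
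\]
where the logarithms vanish at $0$. Each $B_n$ is a finite Blaschke product.
The Szeg\H o recurrence $\Phi_{n+1}=z\Phi_n-\ovl\al_n\Phi_n^*$ gives, in
$\ovl\bbD$,
\begin{equation}\label{rec}
\begin{split}
\La_{n+1}-\La_n&=-\log(1-\al_nB_n)=\al_nB_n+O(|\al_n|^2),\\
B_{n+1}&=z\,\frac{B_n-\ovl\al_n}{1-\al_nB_n}=zB_n+O(|\al_n|).
\end{split}
\end{equation}
The constants depend only on an upper bound for $T_0$. On $\bbT$,
\begin{equation}\label{circ}
|p_n|^2=e^{T_0-T_n-2\Re\La_n}\le e^{T_0+2S_n},\qquad
B_n=t^{n+1}e^{2i\Im\La_n}.
\end{equation}
The measures $|p_n|^{-2}dm$ have the coefficients
$\al_0,\dots,\al_{n-1},0,0,\dots$ and converge weakly to $\sigma$. The kernel
$K_n(z,\ze)=\sum_{k\le n}p_k(z)\ovl{p_k(\ze)}$ satisfies
\begin{equation}\label{CD}
(1-z\ovl\ze)K_n(z,\ze)=p_n^*(z)\ovl{p_n^*(\ze)}
\big(1-B_n(z)\ovl{B_n(\ze)}\big),
\end{equation}
and $\sigma(\{\ze\})=\lim K_n(\ze,\ze)^{-1}$ for $\ze\in\bbT$.

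Let $f_n$ be the Schur iterates of $\phi/z$, and let $\psi_n$ be outer with
$|\psi_n|^2=1-|f_n|^2$, $\psi_n(0)>0$. Then $\psi_n(0)^2=e^{-T_n}$ and
\begin{equation}\label{Dn}
D=\frac{\psi_n}{p_n^*(1-B_nf_n)},\qquad\text{so}\qquad
\frac1w\le\frac{4|p_n|^2}{|\psi_n|^2}.
\end{equation}

For $H=\sum_{k\ge1}H_kz^k$ we use the Dirichlet norm
$\|H\|^2=\sum k|H_k|^2$. Its reproducing kernel is
$L_a(z)=-\log(1-\ovl az)$. We write $B_2^{1/2}$ for the class of \emph{real}
functions $h$ on $\bbT$ with $\sum|k||\hat h(k)|^2<\infty$. The Strong
Szeg\H o theorem \cite[Chapter 6]{Si} states that
\begin{equation}\label{sst}
\|\La\|^2=\sum_{k\ge0}(k+1)\log\rho_k^{-2}\qquad
\text{if }\sigma=e^hdm,\ h\in B_2^{1/2}.
\end{equation}
Applied to $|p_n|^{-2}dm$, it gives $\|\La_n\|^2=E_n$ for every $\sigma$.

\begin{lemma}\label{key}
Let $\mu\ge0$ be a bounded function on $\bbT$, $M=\int\mu\,dm$, and
\[
\cE(\mu)=\sum_{k\ge1}\frac{|\hat\mu(k)|^2}k
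=\iint\log\frac1{|t-t'|}\,\mu(t)\mu(t')\,m(dt)\,m(dt').
\]
Then for every $n$
\[
-\int\mu\log|\psi|^2dm\le\|\mu\|_\infty T_n+M(T_0+\log4)
+\min\{2MS_n,\ 2E_n+\tfrac12\cE(\mu)\}.
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
$2|\int\mu\La_ndm|\le2(E_n\cE(\mu))^{1/2}\le2E_n+\frac12\cE(\mu)$. So
\eqref{circ} and \eqref{Dn} give the estimate with $w$ in place of
$|\psi|^2$. Its right side depends only on the moduli $|\al_k|$, hence it
holds for each $w_\tau$. By \eqref{wpsi}, the mean of $\log w_\tau$ over
$\tau\in\bbT$ is $\log|\psi|^2$.
\end{proof}

\begin{definition}
For a closed arc $I$ and $0<x\le m(I)$ let
\[
G_I(x)=\inf\Big\{\exp\Big(\frac1x\int_A\log|\psi|^2dm\Big):\
A\subset I,\ m(A)=x\Big\}.
\]
For an integer $k\ge1$, the arc is \emph{$k$-singular} if
$\int_0G_I(x)x^{-2k}dx<\infty$.
\end{definition}

The function $G_I(x)$ is the geometric mean over $(0,x)$ of the increasing
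rearrangement of $|\psi|^2$ on $I$. So it is nondecreasing, and for a
$k$-singular arc the sequence $n^{2k-2}G_I(N/n)$ is summable for each $N$.

\begin{proposition}\label{arcs}\
\begin{enumerate}
\item If there is a $1$-singular arc, then \eqref{ser1} converges.
\item If there are disjoint $k_j$-singular arcs $I_j$ with $\sum k_j=N$, then
\eqref{ser2} converges.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). Lemma \ref{key} with $\mu=n1_A$, $m(A)=1/n$, gives
$G_I(1/n)\ge c\exp(-2S_n-nT_n)$.

(2). For large $n$ take $A_j\subset I_j$ with $m(A_j)=N/n$, and put
$\mu_j=(n/N)1_{A_j}$, $\mu=\sum k_j\mu_j$. Then $\|\mu\|_\infty\le n$. Since
$|\hat\mu_j|\le1$ and $\sum_k|\hat\mu_j(k)|^2\le n$, we have
$\cE(\mu_j)\le\log n+2$. The arcs lie at positive distances from each other,
so $\cE(\mu)\le\sum k_j^2\log n+C$. By Lemma \ref{key},
\[
\sum_jk_j\log G_{I_j}(N/n)\ge-2\Omega_n-\frac12\sum_jk_j^2\log n-C.
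\]
Put $b_j(n)=n^{2k_j-2}G_{I_j}(N/n)$. As $\frac32k^2-2k\ge-\frac12k$ for
$k\ge1$, we obtain
\[
\sum_jb_j(n)\ge\prod_jb_j(n)^{k_j/N}\ge c\,n^{-1/2}e^{-2\Omega_n/N}.
\]
The left side is summable in $n$.
\end{proof}

Singular arcs will be found by the following test.

\begin{lemma}\label{test}
Let $X\psi\in L^2$. Suppose that for each small $x$ there is $A\subset I$
with $m(A)=x$ over which the geometric mean of $|X|$ is at least $cx^{-k}$,
where $c>0$ is fixed. Then $I$ is $k$-singular.
\end{lemma}

\begin{proof}
Let $g$ be the decreasing rearrangement of $|X\psi|^2$. Then
$c^2G_I(x)x^{-2k}\le\exp(x^{-1}\int_0^x\log g)$. By Knopp's inequality
\cite[Theorem 335]{HLP}, the integral of the right side over $(0,1)$ is at
most $e\int_0^1g$.
\end{proof}

\section{Real Smirnov functions}

Let $N^+$ be the Smirnov class, identified with its boundary values, and
\[
V=\Big\{F\in N^+:\ \ovl F\in N^+,\ \int|F|^2w\,dm<\infty\Big\}.
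\]
Multiplication by $D$ maps $V$ onto $\{g\in H^2:\ovl sg\in tH^2_-\}$. The
space defining $\varkappa$ has codimension one there, since it does not
contain $D$. Hence $\dim V=\varkappa+1$. The space $V$ is spanned by its
\emph{real} elements, those with real boundary values. A real element extends
to $|z|>1$ by $F(z)=\ovl{F(1/\ovl z)}$. We call $\ze\in\bbT$ a \emph{singular
point} of $F$ if this extension is not analytic at $\ze$. By Liouville's
theorem, a nonconstant $F$ has a singular point.

The next lemma is a local variant of Aleksandrov's weak type theorem
\cite{Al}.

\begin{lemma}\label{local}
If a real $F\in N^+$ has a singular point $\ze$ in the interior of an arc
$I$, then $\liminf_{\la\to\infty}\la\int_I\log^+(|F|/\la)\,dm>0$.
\end{lemma}

\begin{proof}
Let $U(z)=\log|z+\sqrt{z^2-1}|$ be the Green function of the complement of
$[-1,1]$. We have $0\le U(z)\le|z|$, $U(x)\le\log^+|2x|$ for real $x$, and
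$\la U(z/\la)\to|\Im z|$ as $\la\to\infty$. Up to an additive constant,
$U(z)$ is an average of the functions $\log|z-x|$, $x\in[-1,1]$. Since
$F\in N^+$, the subharmonic function $v=U(F/\la)$ therefore satisfies
$v\le\cP[v]$, where $\cP$ is the Poisson integral.

Choose an arc $I'\subset I$ around $\ze$ such that $\cP[\log^+|F|]$ is
bounded on the radii to its endpoints $a,b$. Then $|F|\le M$ on these radii
for some $M$. In the sector $\Sigma$ spanned by $I'$,
\[
v(z)-\cP[v1_{I'}](z)\le\cP[v1_{\bbT\setminus I'}](z)
\le\cP[v](|z|a)+\cP[v](|z|b).
\]
So the left side is subharmonic and bounded above. Its upper limits are at
most $0$ inside $I'$ and at most $M/\la$ on the radii. The extended maximum
principle gives
\[
\la U(F(z)/\la)\le M+C_z\,\la\int_I\log^+(2|F|/\la)\,dm,\qquad z\in\Sigma .
\]
If the assertion fails, then $|\Im F|\le M$ in $\Sigma$. A bounded harmonic
function whose nontangential limits vanish a.e.\ on $I'$ vanishes
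continuously inside $I'$. By reflection $F$ is analytic at $\ze$, a
contradiction.
\end{proof}

Write $R=R_a+R_s$ according to the decomposition of $\sigma$. By Kolmogorov's
theorem,
\begin{equation}\label{kolm}
m\{|1+R_a|>\la\}=o(1/\la),\qquad\la\to\infty.
\end{equation}

\begin{lemma}\label{one}
Let $\ze$ be a singular point of a real $F\in V$, or let
$\ze\in\operatorname{supp}\sigma_s$. Then each closed arc $I$ with $\ze$ in
its interior is $1$-singular.
\end{lemma}

\begin{proof}
Put $X=F$ in the first case and $X=1+R$ in the second. By \eqref{wpsi},
$X\psi\in L^2$. We claim that $\int_I\log^+(|X|/\la)\,dm\ge c/\la$ for large
$\la$. In the first case this is Lemma \ref{local}. In the second case that
lemma applies to $iR_s$, and
\[
\log^+\frac{|R_s|}{2\la}\le\log^+\frac{|X|}\la+\log^+\frac{|1+R_a|}\la .
\]
The integral of the last term is $o(1/\la)$ by \eqref{kolm}, which proves the
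claim.

Let $A\subset I$ be a set of measure $x$ where $|X|$ is largest. Let $\la$ be
the essential infimum and $\la'$ the geometric mean of $|X|$ over $A$. Then
$\la\to\infty$ as $x\to0$, and
$c/\la\le x\log(\la'/\la)\le x\la'/\la$. So $\la'\ge c/x$, and Lemma
\ref{test} applies.
\end{proof}

For $\ze\in\bbT$ let $k(\ze)$ be the supremum of the integers $k\ge0$ with
$\int|t-\ze|^{-2k}w\,dm<\infty$. Put $d(\ze)=k(\ze)+1$ if $\ze$ is an atom of
$\sigma$, and $d(\ze)=k(\ze)$ otherwise.

\begin{proposition}\label{rational}
Under condition \eqref{log}, the support of $\sigma_s$ is finite, and $V$ is
spanned by $1$ and the functions $(z-\ze)^{-k}$, $1\le k\le k(\ze)$. Hence
$d=\sum_\ze d(\ze)$. If $1\le k\le d(\ze)$, then each closed arc with $\ze$
in its interior is $k$-singular.
\end{proposition}

\begin{proof}
Let $\Omega_n\le A\log n$ for infinitely many $n$, and take $N\ge4A$. The
terms of \eqref{ser2} decrease and are not $o(1/n)$, so this series diverges.
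By Proposition \ref{arcs} and Lemma \ref{one}, the support of $\sigma_s$ is
finite, and each real $F\in V$ has finitely many singular points.

We show that such a point $\ze$ is a pole. Note that
$S_n^2\le E_n(1+\log n)$. So, for large $n$ as above, $|p_n|^2\le n^b$ on
$\bbT$ with a fixed $b\ge1$, and $T_n\le\delta:=n^{-1/2}$. Put
$v=\log^+(|F|/n^b)$. By \eqref{Dn},
\[
2v\le4n^{-b}|F|^2w-\log|\psi_n|^2\quad\text{on }\bbT,
\qquad\text{so}\qquad\int v\,dm\le C\delta .
\]
Since $F\in N^+$, the mean of $v$ over any circle $|z|=r<1$ is also at most
$C\delta$. By symmetry this holds for $r>1$ as well. So the area integral of
$v$ over the annulus $\big||z|-1\big|<2\delta$ is $O(\delta^2)$. The submean
inequality in disks of radius $\delta/2$ gives $v\le C$ on the circle
$|z-\ze|=\delta$. Thus $|F|\le C\delta^{-2b}$ on a sequence of circles
shrinking to $\ze$, and $\ze$ is a pole. Hence $V$ consists of rational
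functions with poles on $\bbT$, and its description follows.

For the last assertion we use Lemma \ref{test}. If $k\le k(\ze)$, take
$X=(t-\ze)^{-k}$ and arcs $A$ centered at $\ze$. Otherwise $\ze$ is an atom
and $k=k(\ze)+1$. Take $X=(1+R)(t-\ze)^{1-k}$. On the arc of measure $2x$
centered at $\ze$ we have $|R_s|\ge c/x$. By \eqref{kolm}, $|1+R|\ge c/(2x)$
on a subset $A$ of measure $x$. In both cases $X\psi\in L^2$ by \eqref{wpsi}.
\end{proof}

\section{Uniqueness criteria}

We recall the Aronszajn--Donoghue description of eigenvalues.

\begin{lemma}\label{AD}
A point $\ze\in\bbT$ is an eigenvalue of $\fA_\tau$ for some $\tau\ne1$ if
and only if $\int|t-\ze|^{-2}d\sigma<\infty$.
\end{lemma}

\begin{proof}
The measure $\sigma_\tau$ has an atom at $\ze$ exactly when
$1-\tau\phi(r\ze)=O(1-r)$, that is,
$R(r\ze)=\frac{\tau+1}{\tau-1}+O(1-r)$. These constants fill the imaginary
axis. If this relation holds, then
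$\int|t-r\ze|^{-2}d\sigma=\Re R(r\ze)/(1-r^2)$ is bounded, and Fatou's lemma
applies. Conversely, if the integral is finite, then the integral defining
$R(\ze)$ converges and is imaginary, and $R(r\ze)-R(\ze)=O(1-r)$.
\end{proof}

\begin{theorem}\label{main}
Let $\fA\in\Sz$.
\begin{enumerate}
\item If $\sum\exp(-2S_n-nT_n)=\infty$, then $\fA$ is regular.
\item If $N\ge1$ is an integer and $\sum n^{-1/2}\exp(-2\Omega_n/N)=\infty$,
then $d<N$.
\item If $\liminf\Omega_n/\log n<\infty$, then $d=\sum_\ze d(\ze)<\infty$,
and $\fA$ is regular if and only if none of the matrices $\fA_\tau$ has an
eigenvalue.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). If $d>0$, then $\sigma_s\ne0$ or $V$ contains a nonconstant real
function. By Lemma \ref{one} and Proposition \ref{arcs}, \eqref{ser1}
converges.

(2). The hypothesis implies \eqref{log}, so Proposition \ref{rational}
applies. If $d\ge N$, choose distinct points $\ze_j$ and integers
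$1\le k_j\le d(\ze_j)$ with sum $N$. Small disjoint arcs around these points
are $k_j$-singular. By Proposition \ref{arcs}, \eqref{ser2} converges, a
contradiction.

(3). We saw in the proof of Proposition \ref{rational} that \eqref{ser2}
diverges for large $N$. So $d<\infty$. Since $\sigma_s$ has finite support,
$d(\ze)>0$ means that $\sigma(\{\ze\})>0$ or
$\int|t-\ze|^{-2}d\sigma<\infty$. It remains to apply Lemma \ref{AD}.
\end{proof}

\begin{corollary}\label{major}
Let $0\le a_n<1$ and $\sum_{k\ge n}a_k^2=O(na_n^2+1/n)$. All CMV matrices
with $|\al_n|\le a_n$ are regular if and only if
\[
\sum_{n\ge0}\exp\Big(-2\sum_{k<n}a_k\Big)=\infty .
\]
\end{corollary}

The condition on tails holds if $a_n=O(1/n)$, and also if $(n+1)^\beta a_n$
is nonincreasing for some $\beta>1/2$.

\begin{proof}
Denote the terms of the series by $e_n$. For $\al_n=a_n$ we have
$|p_n(1)|^2=\prod_{k<n}\frac{1-a_k}{1+a_k}\le e_n$. So convergence produces
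an atom at $1$.

Suppose that the series diverges. With $b_n=(n+1)(1-e^{-2a_n})$ we have
$\sum_{n<N}(1-b_n)e_n=Ne_N\ge0$. Therefore
$\sum_{b_n\ge2}e_n\le\sum_{b_n<2}e_n$, and the last sum is infinite. Along
the indices with $b_n<2$ we have $a_n=O(1/n)$, hence $nT_n=O(1)$. So
\eqref{ser1} diverges.
\end{proof}

\begin{remark}
Under \eqref{log} all absolutely continuous solutions of the inverse problem
can be listed. Put $P=\prod_\ze(z-\ze)^{k(\ze)}$. If $D_1$ is the Szeg\H o
function of a solution, then $D_1/D$ is outer and is a constant multiple of a
real element of $V$. By Proposition \ref{rational}, $D_1=DQ/P$, where $Q$ is
a polynomial of degree $\varkappa$ with all zeros on $\bbT$. Each such $Q$,
suitably normalized, gives a solution. Compare the general description in
\cite{Ha}.
\end{remark}

\begin{remark}
Suppose that $\sum_{k\le n}(k+1)|\al_k|^2\le A\log n$ for all large $n$. Simon
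\cite[Theorem 10.12.7]{Si} proved that $\sigma$ has at most $4A$ atoms, and
Damanik \cite{Da} that it has no singular continuous part. These results
control the term $\dim L^2(\sigma_s)$ of the defect. Theorem \ref{main}
controls the term $\varkappa$ as well, which is responsible for
non-uniqueness among absolutely continuous matrices.
\end{remark}

\section{Ibragimov--Solev class}

\begin{definition}
The \emph{Ibragimov--Solev class} \cite[Chapter 4]{IR} consists of the
probability measures $|P|^2e^hdm$, where $h\in B_2^{1/2}$ and the polynomial
$P$ vanishes only on $\bbT$.
\end{definition}

Let $\ell^2_1$ be the space of sequences with $\sum(n+1)|\ep_n|^2<\infty$.
Put $\Delta u_n=u_{n+1}-u_n$, and read $O(1/n)$ as $O(1/(n+1))$. If
$\al_n=O(1/n)+\ep_n$ with $\ep\in\ell^2_1$, then $n|\al_n|^2$ is bounded,
$\{|\al_n|^2\}\in\ell^2_1$, and \eqref{log} holds.

Fix distinct points $\ze_1,\dots,\ze_J\in\bbT$. For a complex $\ga$ put
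$\ga'=\ga$ if $\Re\ga\ge-\frac12$, and $\ga'=-1-\ovl\ga$ otherwise. Powers
are taken with their principal values.

\begin{theorem}\label{FH}
For arbitrary complex $\ga_1,\dots,\ga_J$ the following are equivalent.
\begin{enumerate}
\item[(a)] The sequence
$\displaystyle\al_n+\frac1{n+1}\sum_j\ga_j\ovl{B_n(\ze_j)}$ belongs to
$\ell^2_1$.
\item[(b)] The spectral measure is
\[
\sigma=e^h\prod_j\big|(1-\ovl\ze_jt)^{\ga_j'}\big|^2\,dm
+\sum_j\nu_j\delta_{\ze_j},\qquad h\in B_2^{1/2},\quad\nu_j\ge0,
\]
where $\nu_j=0$ if $\Re\ga_j>-\frac12$, and $\nu_j>0$ if $\Re\ga_j<-\frac12$.
\end{enumerate}
\end{theorem}

The numbers $B_n(\ze_j)$ are computed from $\al_0,\dots,\al_{n-1}$ by
\eqref{rec}. They will be eliminated in Theorem \ref{explicit}. The proof of
Theorem \ref{FH} consists in completing a square on both sides of
\eqref{sst}, and it needs three lemmas.

As in \cite[Section 10.12]{Si} and \cite{Da}, interactions between different
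points are removed by summation by parts. If $e_n$ is bounded and
$e_{n+1}=\xi e_n+\eta_n$, where $|\xi|\le1$ and $\xi\ne1$, then
\begin{equation}\label{parts}
\frac{e_n}{n+1}=-\Delta\frac{e_n}{(1-\xi)(n+1)}
+O\Big(\frac1{(n+1)^2}+\frac{|\eta_n|}{n+1}\Big).
\end{equation}
The constant depends only on $\sup|e_n|$ and on a lower bound for $|1-\xi|$.
If $\eta\in\ell^2$, the error belongs to $\ell^1\cap\ell^2_1$. By
\eqref{rec}, this applies to $e_n=B_n(r\ze_j)\ovl{B_n(r\ze_l)}$, $l\ne j$,
uniformly in $0<r\le1$.

\begin{lemma}\label{square}
For $\fA\in\Sz$ and $0<r\le1$ put
\begin{align*}
W_N(r)&=\sum_{n<N}(n+1)\Big|\al_n+\frac1{n+1}\sum_j\ga_j\ovl{B_n(r\ze_j)}\Big|^2,\\
Q_N(r)&=E_N+\sum_j\big\{2\Re\big(\ovl\ga_j\La_N(r\ze_j)\big)+|\ga_j|^2\log N\big\}.
\end{align*}
Then $W_N(r)\le Q_N(r)+C$ and $Q_N(1)\le W_N(1)+C+C\sum(n+1)|\al_n|^4$. The
constant depends only on the $\ze_j,\ga_j$ and on an upper bound for $T_0$.
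\end{lemma}

\begin{proof}
Expand the square. By \eqref{rec}, $\sum_{n<N}\al_nB_n=\La_N+O(1)$. The
products involving two different points have bounded sums by \eqref{parts}.
Finally, $|B_n(r\ze_j)|\le1$ with equality for $r=1$, and
$0\le\log\rho_n^{-2}-|\al_n|^2\le C|\al_n|^4$.
\end{proof}

\begin{lemma}\label{asym}
If \textup{(a)} holds, then
\begin{align*}
\La_n(\ze_j)&=-\ga_j\log(n+1)+\theta_j(n)+O(1/n),\\
\log|p_n(\ze_j)|^2&=2\Re\ga_j\log(n+1)+\vartheta_j(n)+O(1/n),
\end{align*}
where $\Delta\theta_j,\Delta\vartheta_j\in\ell^2_1$. In particular,
$|p_n(\ze_j)|^2$ varies regularly with index $2\Re\ga_j$.
\end{lemma}

\begin{proof}
By \eqref{rec} and (a), $\Delta\La_n(\ze_j)$ equals
$-(n+1)^{-1}\sum_l\ga_lB_n(\ze_j)\ovl{B_n(\ze_l)}$ modulo $\ell^2_1$. Apply
\eqref{parts} to the terms with $l\ne j$ to get the first formula. The second
follows from \eqref{circ}. By the Cauchy--Schwarz inequality,
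$\sum_{n\le k\le2n}|\Delta\vartheta_j(k)|\to0$, which gives regular
variation.
\end{proof}

Put $x_n(\ze)=K_n(\ze,\ze)/|p_n(\ze)|^2\ge1$. We use two consequences of
Lemma \ref{asym} and Karamata's theorem \cite[Section 1.5]{BGT}. The sequence
$x_n(\ze_j)$ varies regularly with index $\max(1,-2\Re\ga_j)$, and
$x_n(\ze_j)\ge c(n+1)$.

\begin{lemma}\label{radial}
If \textup{(a)} holds, there is $c_0\in(0,\frac12)$ such that, uniformly in
$N\ge1$ and $0<\delta\le c_0/N$,
\[
\La_N((1-\delta)\ze_j)=\La_N(\ze_j)-\log\big(1+\delta x_N(\ze_j)\big)+O(1).
\]
\end{lemma}

\begin{proof}
Write $\ze=\ze_j$, $x_n=x_n(\ze)$, $z=(1-\delta)\ze$. Potter's bound
\cite[Theorem 1.5.6]{BGT} gives $x_k\le C(\frac{k+1}{n+1})^{1/2}x_n$ for
$k\le n$. By (a), $\sum_{k<n}(k+1)^{1/2}|\al_k|\le Cn^{1/2}$. Hence
$\sum_{k<n}|\al_k|x_k\le Cx_n$. Put
\[
Y_n=\frac{\Phi_n^*(z)}{\Phi_n^*(\ze)},\quad
Z_n=\frac{B_n(z)}{B_n(\ze)},\quad
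u_n=\frac{K_n(z,\ze)}{K_n(\ze,\ze)},\quad M=\max_{n\le N}|u_n|\ge1 .
\]
By \eqref{CD} and \eqref{rec},
\begin{equation}\label{YZ}
Y_n(1-Z_n)=\delta x_nu_n,\qquad
\Delta Y_n=\frac{\al_nB_n(\ze)}{1-\al_nB_n(\ze)}\,\delta x_nu_n .
\end{equation}
Since $Y_0=1$, for $n\le N$ we get $Y_n=1+O(M\delta x_n)$, and then
\[
\frac{p_n(z)}{p_n(\ze)}=\frac{Y_nZ_n}{1-\delta}
=\frac{Y_n-\delta x_nu_n}{1-\delta}=1+O(M\delta x_n).
\]
Multiplying by $|p_n(\ze)|^2$ and summing, we find
\[
|u_n-1|\le CM\delta\sum_{k\le n}\frac{K_k(\ze,\ze)}{K_n(\ze,\ze)}
\le CM\delta(N+1).
\]
For small $c_0$ this is at most $M/3$. Then $M\le3/2$ and $|u_N-1|\le1/2$.

As $|Z_N|<1$, \eqref{YZ} gives $|Y_N|\ge\delta x_N/4$ and
$|\arg Y_N|\le2\pi/3$. Together with $Y_N=1+O(\delta x_N)$, this shows that
$|Y_N|$ is comparable to $1+\delta x_N$. By continuity in $\delta$,
$\La_N(\ze)-\La_N(z)$ is the principal logarithm of $Y_N$.
\end{proof}

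We also need the Lebedev--Milin inequality \cite[Section 5.1]{Du}:
\begin{equation}\label{LM}
\int e^{2\Re H}dm\le e^{\|H\|^2}.
\end{equation}
It shows that $e^{\pm h}\in L^p$ for all $p<\infty$ when $h\in B_2^{1/2}$.

\begin{proof}[Proof of Theorem \ref{FH}]
(a)$\Longrightarrow$(b). For $N\ge1$ put
\begin{gather*}
r=1-\frac{c_0}N,\qquad X_j=\log^+\frac{c_0x_N(\ze_j)}N,\qquad
r_j=1-\frac{c_0}Ne^{-X_j},\\
H_N=\La_N+\sum_j\big\{(\ga_j'+1)L_{r\ze_j}-L_{r_j\ze_j}\big\}.
\end{gather*}
By Lemma \ref{radial},
\[
\La_N(r\ze_j)=\La_N(\ze_j)-X_j+O(1),\qquad
\La_N(r_j\ze_j)=\La_N(\ze_j)+O(1).
\]
Both $\|L_{r\ze_j}\|^2$ and $\langle L_{r\ze_j},L_{r_j\ze_j}\rangle$ equal
$\log N+O(1)$, while $\|L_{r_j\ze_j}\|^2=\log N+X_j+O(1)$. Kernels attached
to different points have bounded inner products. Hence, with
$q_j=2\Re\ga_j'+1\ge0$,
\[
\|H_N\|^2=E_N+\sum_j\big\{2\Re\big(\ovl{\ga_j'}\La_N(\ze_j)\big)
+|\ga_j'|^2\log N-q_jX_j\big\}+O(1).
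\]
If $\Re\ga_j\ge-\frac12$, we drop the term $-q_jX_j$. Otherwise
$\ga_j'=\ga_j+q_j$ and $|\ga_j'|^2+q_j=|\ga_j|^2$. In that case we use
$X_j\ge2\Re\La_N(\ze_j)-\log N-C$, which follows from \eqref{circ} and
$K_N(\ze_j,\ze_j)\ge1$. The result is $\|H_N\|^2\le Q_N(1)+C$. This is
bounded by Lemma \ref{square}.

A subsequence of $H_N$ converges in $H^2$, and a.e.\ on $\bbT$, to a function
$H$ with $\|H\|<\infty$. By \eqref{LM} the functions $e^{2\Re H_N}$ are
bounded in $L^2$, so they converge in $L^1$ along the subsequence. Now
\[
|p_N|^{-2}=e^{T_N-T_0+2\Re H_N}\prod_j
\bigg|\frac{(1-r\ovl\ze_jt)^{\ga_j'+1}}{1-r_j\ovl\ze_jt}\bigg|^2,
\]
and the product converges locally uniformly off the points $\ze_j$. So
$\sigma$ has the form (b) with $h=2\Re H-T_0$. By Lemma \ref{asym}, the
series $\sum_n|p_n(\ze_j)|^2$ diverges if $\Re\ga_j>-\frac12$ and converges
if $\Re\ga_j<-\frac12$. This gives the conditions on $\nu_j$.

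\smallskip
(b)$\Longrightarrow$(a) \emph{without atoms}. Here $\ga_j'=\ga_j$. Put
$H=\sum_{k\ge1}\hat h(k)z^k$, $M=1+6\sum|\ga_j|$, and $r=1-M/N$ for large
$N$. Let $\sigma^{(r)}$ be the probability measure proportional to
$e^h\prod|(1-r\ovl\ze_jt)^{\ga_j}|^2dm$. These densities are dominated by
$C(w+e^h)$, so $\sigma^{(r)}\to\sigma$ in norm as $N\to\infty$. The logarithm
of the product has zero mean, so the quantities $T_0$ of $\sigma^{(r)}$ stay
bounded.

In this paragraph all objects refer to $\sigma^{(r)}$. We have
$H=\La+\sum\ga_jL_{r\ze_j}$, so \eqref{sst} gives
\[
\|H\|^2\ge E_N+NT_N+\sum_j\big\{2\Re\big(\ovl\ga_j\La(r\ze_j)\big)
+|\ga_j|^2\log N\big\}-C .
\]
By \eqref{Dn}, $\La-\La_N=\log(\psi_N/\psi_N(0))-\log(1-B_Nf_N)$. Let
$|z|=r$. The integral formula for an outer function gives
$|\log(\psi_N(z)/\psi_N(0))|\le T_N/(1-r)$. By Jensen's inequality,
\[
|\log(1-B_Nf_N)(z)|\le3-\log(1-|f_N(z)|^2)\le3+\frac{2T_N}{1-r}.
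\]
Thus $|\La-\La_N|\le3+3NT_N/M$ at the points $r\ze_j$. By the choice of $M$,
the term $NT_N$ absorbs this error, and $Q_N(r)\le\|H\|^2+C$. By Lemma
\ref{square}, $W_N(r)$ is bounded.

As $N\to\infty$, each term of $W_N(r)$ tends to the corresponding term for
$\sigma$ and $r=1$. Fatou's lemma gives (a).

\smallskip
(b)$\Longrightarrow$(a) \emph{in general}. The normalized absolutely
continuous part satisfies (a) with the exponents $\ga_j'$. We add the atoms
one at a time. It suffices to prove the following: if $\sigma$ satisfies (a),
$q=2\Re\ga_1+1\ge0$ and $\nu>0$, then $\sigma+\nu\delta_{\ze_1}$, after
normalization, satisfies (a) with $\ga_1$ replaced by
$\ga_1-q=-1-\ovl\ga_1$.

Write $\ze=\ze_1$, $Z_n=\nu^{-1}+K_n(\ze,\ze)$ and
$y_n=|p_n(\ze)|^2/Z_n=O(1/n)$. A tilde refers to the new measure. We use the
formula of Geronimus (see \cite{Wo})
\[
\tilde\Phi_n(z)=\Phi_n(z)-\Phi_n(\ze)K_{n-1}(z,\ze)/Z_{n-1}.
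\]
It shows that $\tilde\Phi_n(\ze)/\Phi_n(\ze)>0$. With \eqref{CD} it gives
$\tilde\Phi_n(\ze_j)/\Phi_n(\ze_j)=1+O(1/n)$ for $j\ne1$. So
$\tilde B_n(\ze_j)=B_n(\ze_j)+O(1/n)$ for all $j$. Evaluating
$\tilde\Phi_{n+1}(0)$ by \eqref{CD}, we also get
\[
\tilde\al_n=\al_n+y_n\big(\ovl{B_n(\ze)}-\al_n\big).
\]
It remains to check that $y_n-q/(n+1)\in\ell^2_1$. Put
$v_n=(n+1)^qe^{\vartheta_1(n)}/Z_n$. By Lemma \ref{asym}, $v_n$ is bounded
and $v_n=(n+1)y_n+O(1/n)$. We have
\[
\Delta\log v_n=q\log\frac{n+2}{n+1}+\Delta\vartheta_1(n)+\log(1-y_{n+1}).
\]
This gives first $\Delta v_n=O(1/n+|\Delta\vartheta_1(n)|)$, and then
$\Delta\log v_n=\frac{q-v_n}{n+1}+\ep_n$ with $\ep\in\ell^2_1$. Therefore
\begin{align*}
\Delta(v_n-q\log v_n)&=(v_n-q)\Delta\log v_n+O\big((\Delta\log v_n)^2\big)\\
&\le-\frac{(v_n-q)^2}{2(n+1)}+C\Big((n+1)\ep_n^2+\frac1{(n+1)^2}\Big).
\end{align*}
The function $v-q\log v$ is bounded below on $(0,\infty)$. So
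$\sum(v_n-q)^2/(n+1)<\infty$, as required.
\end{proof}

\begin{theorem}\label{explicit}
Let $\beta_j$ be real and $c_j>|\beta_j|$. The coefficients have a
representation
\begin{equation}\label{repr}
\al_n=\sum_j\frac{u_j(n)\,\ze_j^{-n}}{(n+1)^{1-2i\beta_j}}+\ep_n,\qquad
|u_j(n)|=c_j,\quad\Delta u_j\in\ell^2_1,\quad\ep\in\ell^2_1,
\end{equation}
if and only if \textup{(a)} and \textup{(b)} hold with
$\ga_j=\pm(c_j^2-\beta_j^2)^{1/2}+i\beta_j$ for some choice of signs.
\end{theorem}

\begin{proof}
If (a) holds, then \eqref{circ} and Lemma \ref{asym} give \eqref{repr} with
$u_j(n)=-\ga_j\ovl\ze_je^{-2i\Im\theta_j(n)}$.

Assume \eqref{repr} and put $v_j(n)=u_j(n)\ze_j^{-n}(n+1)^{2i\beta_j}$. Fix
$j$, and choose $\arg u_j(n)$ with increments in $\ell^2_1$. By \eqref{circ},
$v_j(n)B_n(\ze_j)=c_je^{i\eta_n}$, where
\[
\eta_n=\arg\ze_j+\arg u_j(n)+2\beta_j\log(n+1)+2\Im\La_n(\ze_j).
\]
Compute $\Delta\eta_n$ from \eqref{rec} and \eqref{repr}, and apply
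\eqref{parts} to $e_n=v_l(n)B_n(\ze_j)$, $l\ne j$. After changing $\eta_n$ by
$O(1/n)$ we obtain
\[
\Delta\eta_n=\frac{2g(\eta_n)}{n+1}+\ep_n',\qquad
g(\eta)=\beta_j+c_j\sin\eta,\quad\ep'\in\ell^2_1 .
\]
The function $g$ has two zeros on a period, and they are simple. Let $g_\pm$
be its positive and negative parts, and let $Y$ be a primitive of
$g_+/\int_0^{2\pi}g_+-g_-/\int_0^{2\pi}g_-$. Then $Y$ is periodic, $Y'$ is
Lipschitz, $Y'g\ge cg^2$ and $|Y'|\le C|g|$. Hence
\[
\Delta Y(\eta_n)\ge\frac{c\,g(\eta_n)^2}{n+1}
-C\Big((n+1)|\ep_n'|^2+\frac1{(n+1)^2}\Big).
\]
As $Y$ is bounded, $\sum g(\eta_n)^2/(n+1)<\infty$ and $Y(\eta_n)$ converges.
Since $\liminf|g(\eta_n)|=0$, the limit is the maximum or the minimum of $Y$.
Each of them is attained once on a period. So $\eta_n$ converges modulo
$2\pi$ to a zero $\eta_*$ of $g$, and
$\sum|e^{i\eta_n}-e^{i\eta_*}|^2/(n+1)<\infty$.

Put $\ga_j=-c_je^{i\eta_*}$. Then $|\ga_j|=c_j$, $\Im\ga_j=\beta_j$, and
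$(v_j(n)+\ga_j\ovl{B_n(\ze_j)})/(n+1)$ belongs to $\ell^2_1$. Summation over
$j$ gives (a).
\end{proof}

\begin{corollary}\label{IS}
Let $c_1,\dots,c_J$ be positive integers. The following are equivalent:
\begin{enumerate}
\item $\sigma=e^h\prod|t-\ze_j|^{2c_j}dm$ with $h\in B_2^{1/2}$;
\item condition \textup{(a)} holds with $\ga_j=c_j$;
\item $\fA$ has no eigenvalues, and
\begin{equation}\label{ISrepr}
\al_n=\frac1{n+1}\sum_ju_j(n)\ze_j^{-n}+\ep_n,\qquad
|u_j(n)|=c_j,\quad\Delta u_j\in\ell^2_1,\quad\ep\in\ell^2_1 .
\end{equation}
\end{enumerate}
Condition \eqref{ISrepr} alone implies that $d=\sum c_j$, and that $\fA_\tau$
has eigenvalues for at most $J$ values of $\tau$.
\end{corollary}

\begin{proof}
By Theorem \ref{explicit}, \eqref{ISrepr} means that
$w=e^h\prod|t-\ze_j|^{2n_j}$ and that $\sigma_s$ is carried by the points
$\ze_j$, where $n_j=c_j-1$ if $\ze_j$ is an atom and $n_j=c_j$ otherwise.
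With Theorem \ref{FH} this proves the equivalences. By \eqref{LM} and
H\"older's inequality, $k(\ze_j)=n_j$, and $k(\ze)=0$ at other points. So
$d=\sum c_j$ by Proposition \ref{rational}. The form \eqref{ISrepr} is
preserved by $\al_n\mapsto\tau\al_n$. An atom of $\sigma_\tau$ at $\ze_j$
forces $\phi(r\ze_j)\to\ovl\tau$, so each $j$ accounts for at most one
$\tau$.
\end{proof}

\begin{remark}
For $J=0$, Theorem \ref{FH} is the theorem of Golinskii and Ibragimov. For
Fisher--Hartwig weights with analytic or sufficiently smooth $h$, the
asymptotics of $\al_n$ were found by Riemann--Hilbert methods in
\cite{MMS,DIK}. In those results the factors $u_j$ are constant. Allowing
them to vary slowly is what makes \eqref{repr} necessary as well as
sufficient.
\end{remark}

\section{Coulomb class}

The \emph{Coulomb class} is defined by $\al_n=O(1/n)$. We first find the
largest defect in it.

\begin{theorem}\label{coul}
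Let $A>0$. The maximal defect of CMV matrices with $|\al_n|\le A/(n+1)$
equals $\lceil4A^2\rceil-1$. In particular, all of them are regular if and
only if $A\le1/2$.
\end{theorem}

\begin{proof}
We have $\Omega_n\le A^2\log n+O(1)$. So \eqref{ser2} diverges for
$N=\lceil4A^2\rceil$, and Theorem \ref{main} gives the upper bound.

Now let $1\le N<4A^2$ and $\chi(n)=\exp(\pi in(n+N)/N)$. This sequence has
period $N$, and its $N$ cyclic shifts are mutually orthogonal. Hence
$\chi(n)=N^{-1/2}\sum_j\la_j\ze_j^{-n}$, where $\ze_j$ are the $N$th roots of
unity and $|\la_j|=1$. Put $\al_n=A\chi(n)/(n+1)$ for $n+1>A$, and $\al_n=0$
otherwise. Then \eqref{repr} holds with $\beta_j=0$ and $c_j=A/\sqrt N>1/2$.
By Theorem \ref{explicit}, either $\ze_j$ is an atom, or $w$ is comparable to
$|t-\ze_j|^{2c_j}e^h$ near $\ze_j$. In both cases $d(\ze_j)\ge1$. So
$d\ge N$.
\end{proof}

To show that the eigenvalue criterion fails for slower decay, we need an
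estimate for rational weights which does not depend on the position of their
zeros and poles. We use the following consequence of Day's formula
\cite{Day}. Let a rational symbol have no poles on $\bbT$, let its numerator
have degree $L$ and simple zeros, and let its denominator have degree at most
$L$. Then the sequence of its $n\times n$ Toeplitz determinants, $n\ge1$, is
a linear combination of at most $2^L$ geometric progressions.

\begin{lemma}\label{ratw}
Let $\sigma$ be proportional to $|P/Q|^2dm$, where $P,Q$ are polynomials of
degree at most $K$ and $Q\ne0$ on $\bbT$. Then $|\al_n|\le C_K/(n+1)$, where
$C_K$ depends only on $K$.
\end{lemma}

\begin{proof}
Each $\al_n$ depends continuously on the weight in $L^1$. Reflecting zeros
and approximating, we may assume that $P$ and $Q$ have degree $K\ge1$, that
the zeros of $PQ$ are simple and lie outside $\ovl\bbD$, and that
$P(0)=Q(0)=1$. Then $W=|P/Q|^2$ has geometric mean $1$. So $e^{T_n}$ is the
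minimum of $\int|\Pi|^2W\,dm$ over polynomials $\Pi$ of degree at most $n$
with $\Pi(0)=1$. All constants below depend only on $K$.

Write $P=\prod(1-a_jz)$. For $n\ge K$ put $l=\lfloor n/K\rfloor$ and
$e_j=l^{-1}\sum_{k=1}^l(a_jz)^k$. Then $\Pi=QP^{-1}\prod(1-e_j)$ is an
admissible polynomial. Since $e_j(0)=0$, $|e_j|\le1$ and
$\int|e_j|^2dm\le1/l$,
\[
e^{T_n}\le1+\int\Big|\prod_j(1-e_j)-1\Big|^2dm\le1+\frac Cn .
\]
So $T_n\le C/n$, and $|\Omega_k-\Omega_n|\le C$ for $|k-n|\le n/2$, $n\ge2K$.

Let $X_n$ be the $n\times n$ Toeplitz determinant of the symbol $tW$. The
determinant formula for $\Phi_n(0)$ gives $|X_n|=|\al_{n-1}|e^{\Omega_n}$. By
Day's formula, $X_n=\sum_{k=1}^Mc_k\la_k^n$ with $M=2^{2K+1}$. Let
$1\le q\le n/(2M)$ and $\prod_k(y-\la_k^q)=\sum_{j=0}^Mb_jy^j$. Then
$\sum_jb_jX_{r+jq}=0$ for all $r\ge1$. Take $r=n-j_0q$, where $|b_{j_0}|$ is
maximal. This gives $|X_n|\le\sum_{0<|j|\le M}|X_{n+jq}|$, and hence
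\[
|\al_{n-1}|^2\le C\sum_{0<|j|\le M}|\al_{n-1+jq}|^2 .
\]
Summing over $q$, we get $n|\al_{n-1}|^2\le CT_{\lfloor n/2\rfloor-1}\le C/n$
for $n\ge2M$. For smaller $n$ the assertion is trivial.
\end{proof}

\begin{theorem}\label{counter}
Let $\omega_n>0$ and $\omega_n\to\infty$. There is $\fA\in\Sz$ with
$|\al_n|\le\omega_n/(n+1)$ such that all the matrices $\fA_\tau$ are
absolutely continuous, but $d=\infty$. One can also have
$\Omega_n=O(\omega_n\log n)$.
\end{theorem}

\begin{proof}
We may decrease $\omega_n$ so that it is nondecreasing and unbounded while
$\omega_n(n+1)^{-1/4}$ is nonincreasing. Then the bound on $\al_n$ implies
$\fA\in\Sz$, $T_n=O(\omega_n^2/n)$ and $\Omega_n=O(\omega_n^2\log n)$. So the
last assertion follows by starting from $\min(\omega_n,\omega_n^{1/2})$.

We use the variable $x=i(1+z)/(1-z)$, which maps $\bbD$ onto the upper half
plane. On $\bbT$ we have $dm=dx/(\pi(1+x^2))$ and
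$|t-1|^{-2}dm=dx/(4\pi)$. We construct rational functions $w_K(x)$, positive
and bounded on $\bbR$, and real polynomials $F_K(x)$ of degree $K$, such that
\begin{equation}\label{ind}
\int F_K^2w_K\,dm<2,\qquad|\al_n(w_K)|<\frac{\omega_n}{n+1}\quad(n\ge0).
\end{equation}
Here $\al_n(w_K)$ are the coefficients of $w_K\,dm$ after normalization.

Start with $w_0=F_0=1$ and $a_0=0$. For large $a$ put
\begin{gather*}
F_{K+1}=(1-x/a)F_K,\qquad w_{K+1}=\frac{w_K}{1+x^2/a^2}+b,\\
b(x)=\frac1\delta\Big(\frac2{1+(x-a)^2/\delta^2}\Big)^{K+2}.
\end{gather*}
Since $F_{K+1}(a)=0$ and $\int|x-a|^jb\,dx=O(\delta^j)$ for $j\le2K+2$, we
can choose $\delta=\delta(a)\in(0,1)$ with $\int F_{K+1}^2b\,dm<1/a$.

As $a\to\infty$, we have $w_{K+1}\to w_K$ in $L^1(m)$ and locally uniformly
on $\bbR$. By dominated convergence,
$\int F_{K+1}^2w_{K+1}dm\to\int F_K^2w_Kdm$. The degree of $w_{K+1}$ is
bounded independently of $a$. By Lemma \ref{ratw}, the second inequality in
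\eqref{ind} therefore holds for $w_{K+1}$ from some $n$ on, independently of
$a$. For the finitely many remaining $n$ it holds for large $a$ by
continuity. Finally, $\log|1-x/a|\to0$ in $L^1(m)$, because its positive part
does so and its integral is $\log|1-i/a|$. Fix $a=a_{K+1}>2a_K+2$ so large
that \eqref{ind} holds for $K+1$ and
\[
\|w_{K+1}-w_K\|_{L^1(m)}+\big\|\log|1-x/a|\big\|_{L^1(m)}
+\sup_{|x|\le a_K+1}\Big|\log\frac{w_{K+1}}{w_K}\Big|<2^{-K-1}.
\]

The limit $w=\lim w_K$ belongs to $L^1(m)$ and is positive and continuous on
$\bbR$. Let $\sigma$ be proportional to $w\,dm$. Then
$|\al_n|\le\omega_n/(n+1)$. Each factor of $F=\prod_{K\ge1}(1-x/a_K)$ is
outer, and the logarithms of their moduli are summable in $L^1(m)$. So $F$ is
a real outer function, and $F\in V$ by Fatou's lemma. The functions
$F/(1-x/a_K)$ are bounded near $a_K$ and are $O(|F|)$ elsewhere on $\bbR$. So
they belong to $V$ as well. They are linearly independent, hence $d=\infty$.

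Let $\tau\ne1$. The singular part of $\sigma_\tau$ is carried by the points
where $R$ has the imaginary radial limit $\frac{\tau+1}{\tau-1}$. But $\Re R$
has a positive limit at each point of $\bbT\setminus\{1\}$. So only an atom
at $1$ is possible. On the disjoint intervals $|x-a_K|\le1$, $K\ge1$, we have
$w\ge w_K/e$ and $\int w_K\,dx\ge2$. Thus $\int|t-1|^{-2}w\,dm=\infty$, and
Lemma \ref{AD} excludes this atom.
\end{proof}

\begin{remark}
Without the estimate of the coefficients, counterexamples to Sarason's
conjecture are due to Inoue \cite{In} and Kheifets \cite{Kh}. Kiselev
\cite{Ki} found a threshold of the same form for the singular continuous
spectrum of Schr\"odinger operators.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} A.~B.~Aleksandrov, \emph{On the $A$-integrability of boundary
values of harmonic functions}, Mat. Zametki \textbf{30} (1981), 59--72.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie, and J.~L.~Teugels, \emph{Regular
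Variation}, Cambridge University Press, 1987.

\bibitem{Da} D.~Damanik, \emph{Verblunsky coefficients with Coulomb-type
decay}, J. Approx. Theory \textbf{139} (2006), 257--268.

\bibitem{Day} K.~M.~Day, \emph{Toeplitz matrices generated by the Laurent
series expansion of an arbitrary rational function}, Trans. Amer. Math. Soc.
\textbf{206} (1975), 224--245.

\bibitem{DIK} P.~Deift, A.~Its, and I.~Krasovsky, \emph{Asymptotics of
Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher--Hartwig
singularities}, Ann. of Math. \textbf{174} (2011), 1243--1299.

\bibitem{DFK} V.~K.~Dubovoy, B.~Fritzsche, and B.~Kirstein, \emph{Description
of Helson--Szeg\H o measures in terms of the Schur parameter sequences of
associated Schur functions}, arXiv:1003.1670.

\bibitem{Du} P.~L.~Duren, \emph{Univalent Functions}, Springer, 1983.

\bibitem{GKPY} L.~Golinskii, A.~Kheifets, F.~Peherstorfer, and P.~Yuditskii,
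\emph{Scattering theory for CMV matrices: uniqueness, Helson--Szeg\H o and
Strong Szeg\H o theorems}, arXiv:1008.3284.

\bibitem{HLP} G.~H.~Hardy, J.~E.~Littlewood, and G.~P\'olya,
\emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{Ha} E.~Hayashi, \emph{The solution sets of extremal problems in
$H^1$}, Proc. Amer. Math. Soc. \textbf{93} (1985), 690--696.

\bibitem{IR} I.~A.~Ibragimov and Yu.~A.~Rozanov, \emph{Gaussian Random
Processes}, Springer, 1978.

\bibitem{In} J.~Inoue, \emph{An example of a non-exposed extreme function in
the unit ball of $H^1$}, Proc. Edinburgh Math. Soc. \textbf{37} (1994),
47--51.

\bibitem{KB} Y.~Kasahara and N.~H.~Bingham, \emph{Verblunsky coefficients and
Nehari sequences}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1363--1378.

\bibitem{Kh} A.~Kheifets, \emph{On a necessary but not sufficient condition
for a $\gamma$-generating pair to be a Nehari pair}, Integral Equations
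Operator Theory \textbf{21} (1995), 334--341.

\bibitem{Ki} A.~Kiselev, \emph{Imbedded singular continuous spectrum for
Schr\"odinger operators}, J. Amer. Math. Soc. \textbf{18} (2005), 571--603.

\bibitem{MMS} A.~Mart\'{\i}nez-Finkelshtein, K.~T.-R.~McLaughlin, and
E.~B.~Saff, \emph{Asymptotics of orthogonal polynomials with respect to an
analytic weight with algebraic singularities on the circle},
arXiv:math/0605715.

\bibitem{Sar} D.~Sarason, \emph{Exposed points in $H^1$, I}, Oper. Theory
Adv. Appl. \textbf{41} (1989), 485--496; \emph{II}, ibid. \textbf{48} (1990),
333--347.

\bibitem{Si} B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle},
Parts 1 and 2, Amer. Math. Soc., 2005.

\bibitem{Wo} M.-W.~L.~Wong, \emph{Generalized bounded variation and inserting
point masses}, Constr. Approx. \textbf{30} (2009), 1--15.

\end{thebibliography}

\end{document}
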